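\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\so}{\mathfrak{so}(N)}
\newcommand{\supp}{\operatorname{supp}}

\title[Integro-differential harmonic maps: a short proof]{A short proof of H\"older continuity for integro-differential harmonic maps into spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $s\in(0,1)$ and $p=\frac ns$. Schikorra proved that critical points of the energy
\[
 \int_\Omega\int_\Omega \frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\,dx\,dy
\]
among maps from $\Omega\subset\R^n$ into a sphere are H\"older continuous. We give a short, self-contained proof for all $n$ and $s$. We test the equation with one explicit function, built from mollifications of a truncation of $u$, and conclude by hole-filling. No Hardy space, BMO, fractional Laplacian or embedding theorem is needed, and the iteration has no tail terms.
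\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be open, $n\geq1$, $N\geq2$, $s\in(0,1)$ and $p=\frac ns$. In \cite{S15} Schikorra studied the critical points of
\begin{equation}\label{eq:energy}
 E(u):=\int_\Omega\int_\Omega\frac{|u(x)-u(y)|^p}{|x-y|^{2n}}\,dx\,dy,\qquad u:\Omega\to\Sph^{N-1}\subset\R^N.
\end{equation}
For $n=1$ and $p=2$ they are the half-harmonic maps of Da Lio and Rivi\`ere \cite{DR11}. For $p\neq2$ the principal part of the equation is both nonlocal and nonlinear. The main result of \cite{S15} is the following.

\begin{theorem}\label{th:critical}
Let $u:\Omega\to\Sph^{N-1}$ have finite energy, and suppose that
\begin{equation}\label{eq:critical}
 \frac{d}{dt}\Big|_{t=0}E\left(\frac{u+t\psi}{|u+t\psi|}\right)=0\qquad\text{for all }\psi\in C_c^\infty(\Omega,\R^N).
\end{equation}
Then $u\in C^{0,\alpha}_{loc}(\Omega)$, where $\alpha>0$ depends only on $n$ and $s$.
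\end{theorem}

The original proof rests on nonlinear commutator estimates for Riesz potentials and on a Sobolev embedding for Triebel--Lizorkin spaces. Mazowiecka and Schikorra \cite{MS18} found a simpler one, the shortest we know of, which follows the arguments of H\'elein \cite{H90} and Strzelecki \cite{St94} for local equations. They prove a fractional version of the div-curl theorem of Coifman, Lions, Meyer and Semmes \cite{CLMS}, localize it, and pair the resulting Hardy space function with a function in BMO. Recently Kim, Nowak and Sire \cite{KNS} treated measurable kernels and right-hand sides, again with a div-curl lemma.

Proofs without Hardy spaces are known in two neighbouring situations. For local equations there are those of Chang, Wang and Yang \cite{CWY} and of Di Fratta \cite{DF}. For \emph{minimizers} of \eqref{eq:energy} one can iterate a Caccioppoli inequality \cite{MS23}. Here we show that hole-filling also works for all critical points, once the right test function is chosen.

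For a function $f$ of one variable we write
\[
 \delta f(x,y):=f(x)-f(y),\qquad \bar f(x,y):=\frac{f(x)+f(y)}2,\qquad d\mu:=\frac{dx\,dy}{|x-y|^{2n}},
\]
and $[f]:=\|\delta f\|_{L^p(\R^n\times\R^n,\mu)}$. For $a,b\in\R^N$, let $a\wedge b$ be the matrix with $(a\wedge b)z=(a\cdot z)b-(b\cdot z)a$. It belongs to the space $\so$ of antisymmetric matrices.

As in \cite{S15}, only the variations that rotate $u$ are used.

\begin{proposition}[Euler--Lagrange equation]\label{pr:EL}
If $u$ is as in Theorem~\ref{th:critical}, then
\begin{equation}\label{eq:EL}
 \iint_{\Omega\times\Omega}|\delta u|^{p-2}\,\delta u\cdot\delta(\varphi\,\omega u)\,d\mu=0
 \qquad\text{for all }\varphi\in C_c^\infty(\Omega),\ \omega\in\so.
\end{equation}
\end{proposition}

Thus Theorem~\ref{th:critical} is contained in the next statement, which is the second regularity theorem of \cite{S15}.

\begin{theorem}\label{th:main}
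Every finite-energy solution $u:\Omega\to\Sph^{N-1}$ of \eqref{eq:EL} belongs to $C^{0,\alpha}_{loc}(\Omega)$, with $\alpha=\alpha(n,s)>0$.
\end{theorem}

The test function comes from the following estimate. It says that $\bar v\wedge\delta v$ is the difference of a function, up to a quadratic error.

\begin{theorem}[Approximate primitive]\label{th:primitive}
Let $v:\R^n\to\R^N$ be constant outside the ball $B_2$, with $|v|\leq1$ and $[v]<\infty$. Then there is $A\in L^p(\R^n,\so)$, vanishing outside $B_{5/2}$, such that
\[
 \big\|\,|\delta A-\bar v\wedge\delta v|+|\delta v|^2\,\big\|_{L^p(\mu)}\leq C(n,s)\,[v]^2.
\]
\end{theorem}

We take $A=\sum_k v_{k-1}\wedge v_k$, where $v_k$ is $v$ mollified at scale $2^{-k}$. The estimate then follows from two telescoping sums and H\"older's inequality.

This formula is borrowed from the theory of circle-valued Sobolev maps. It is a paraproduct in the sense of Bony \cite{B81}. Bourgain and Brezis \cite{BB03} used such a sum to construct an approximate phase, and Mironescu \cite{M10} used a continuous version built from mollifications; see also \cite{MM15}. The bound for $|\delta v|^2$ is the known embedding $W^{s,p}\subset W^{s/2,2p}$, which we obtain along the way. The conservation law \eqref{eq:conservation} below is the nonlocal form of Shatah's \cite{Sh88}, as in \cite{S15,MS18}, and hole-filling is due to Widman \cite{W71}. What is new, to our knowledge, is to use the approximate phase as a test function in place of the div-curl theorem. We do not recover the Hardy space estimate of \cite{MS18}, which has other applications.

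Section~\ref{s:sketch} explains the idea and Section~\ref{s:notation} fixes notation. Theorem~\ref{th:main} is proved in Section~\ref{s:main} and Theorem~\ref{th:primitive} in Section~\ref{s:primitive}. The appendices prove three routine facts about the seminorm, and Proposition~\ref{pr:EL}. Apart from basic real analysis, the only result we quote is Campanato's criterion for H\"older continuity.

\section{Sketch of the proof}\label{s:sketch}

This section is motivation only. Consider the local analogue of \eqref{eq:EL},
\[
 \operatorname{div}\big(|\nabla u|^{n-2}\,u\wedge\nabla u\big)=0.
\]
If $N=2$ and $u=e^{i\theta}$, then $u\wedge\nabla u$ can be identified with $\nabla\theta$. Testing with a cutoff of $\theta$ bounds the energy in a ball by the energy in a surrounding annulus. Hence the energy decays like a power of the radius.

If $N\geq3$, then $u\wedge\nabla u$ need not be a gradient. But its curl is quadratic in $\nabla u$, so for small energy it should be close to one. In the fractional setting Theorem~\ref{th:primitive} makes this precise. Testing with the function $A$ given there leads to
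\[
 \eps^p\lesssim\eps^{p+1}+\eps\,H^{\frac{p-1}p},
\]
where $\eps^p$ is the energy in a ball and $H$ is the part of it that lies in an annulus. For small $\eps$, the annulus therefore carries a fixed fraction of the energy.

We count the energy of a set together with its interaction with all of $\Omega$. With this convention the long-range terms are also controlled by $H$, so no tails appear.

\section{Preliminaries and Notation}\label{s:notation}

We write $a\lesssim b$ if $a\leq C(n,s)\,b$. Note that $p>n\geq1$, and put $p'=\frac p{p-1}$. The expression $|z|^{p-2}z$ is zero at $z=0$. Matrices carry the operator norm, so $|a\wedge b|\leq2|a||b|$. The mean of $f$ over a ball $B$ is $(f)_B$, and $B_r:=B_r(0)$.

Fix $\phi\in C_c^\infty(B_1)$ with $\phi\geq0$ and $\int\phi=1$, and let $\phi_k(x):=2^{kn}\phi(2^kx)$.

The measure $\mu$ is invariant under translations, dilations and the exchange of $x$ and $y$. For any bilinear product,
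\begin{equation}\label{eq:product}
 \delta(fg)=\delta f\,\bar g+\bar f\,\delta g.
\end{equation}
If $|u|=1$, then $\bar u\cdot\delta u=0$ and $|\bar u|^2=1-\frac14|\delta u|^2$. Hence
\begin{equation}\label{eq:sphere}
 (\bar u\wedge\delta u)\,\bar u=\left(1-\tfrac14|\delta u|^2\right)\delta u.
\end{equation}

\begin{lemma}[Conservation law]\label{la:conservation}
Let $u$ be as in Theorem~\ref{th:main}. If $A\in L^p(\R^n,\so)$ has compact support in $\Omega$ and $[A]<\infty$, then
\begin{equation}\label{eq:conservation}
 \iint_{\Omega\times\Omega}|\delta u|^{p-2}\,\delta u\cdot(\delta A\,\bar u)\,d\mu=0.
\end{equation}
\end{lemma}

\begin{proof}
For $A=\varphi\omega$ this is \eqref{eq:EL}, by \eqref{eq:product} and $\delta u\cdot\omega\,\delta u=0$. By linearity it holds for all $A\in C_c^\infty(\Omega,\so)$. The integral is bounded in absolute value by $E(u)^{1/p'}[A]$, so the general case follows by mollifying $A$, see Lemma~\ref{la:routine}(iii).
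\end{proof}

\section{The Main Lemma}\label{s:main}

Let $u$ be as in Theorem~\ref{th:main}. Then $d\nu:=|\delta u|^p\,d\mu$ is a finite symmetric measure on $\Omega\times\Omega$.

\begin{lemma}\label{la:decay}
There are $\eps_0\in(0,1)$ and $\tau\in[\frac12,1)$, depending only on $n$ and $s$, with the following property. If $B_{3r}(x_0)\subset\Omega$ and $\nu(B_{3r}(x_0)\times\Omega)\leq\eps_0^p$, then
\[
 \nu(B_r(x_0)\times\Omega)\leq\tau\,\nu(B_{3r}(x_0)\times\Omega).
\]
\end{lemma}

\begin{proof}
By translation and scaling, assume $x_0=0$ and $r=1$. Set
\[
 \eps^p:=\nu(B_3\times\Omega),\qquad H:=\nu\big((B_3\setminus B_1)\times\Omega\big).
\]
We may suppose $0<\eps\leq1$. Let
\[
 Y:=\big((B_3\times\Omega)\cup(\Omega\times B_3)\big)\setminus(B_1\times B_1).
\]

\emph{Step 1: $\nu(Y)\lesssim H$.} The set $Y$ is covered by $(B_3\setminus B_1)\times\Omega$, by $B_1\times(\Omega\setminus B_3)$, and by their mirror images. Only the second set needs an estimate. For $x\in B_1$, $y\in\Omega\setminus B_3$ and $z\in B_3\setminus B_1$ we have $|x-y|\geq2$ and $|z-y|\leq3|x-y|$. Thus
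\[
 \frac{|u(x)-u(y)|^p}{|x-y|^{2n}}\lesssim\frac{|u(z)-u(x)|^p}{|x-y|^{2n}}+\frac{|u(z)-u(y)|^p}{|z-y|^{2n}}.
\]
Integrate in $x$, $y$ and $z$. In the first term on the right, use
\[
 \int_{|x-y|\geq2}|x-y|^{-2n}\,dy\lesssim1\lesssim|z-x|^{-2n}.
\]
Both terms are then bounded by a multiple of $H$, so $\nu(B_1\times(\Omega\setminus B_3))\lesssim H$.

\emph{Step 2: the test function.} Fix $\eta\in C_c^\infty(B_2,[0,1])$ with $\eta=1$ on $B_1$, and put
\[
 c:=(u)_{B_2},\qquad v:=c+\eta\,(u-c).
\]
Then $|v|\leq1$, $v=u$ in $B_1$, and $v=c$ outside $B_2$. By Lemma~\ref{la:routine}(i) and (ii), $[v]^p\lesssim\nu(B_2\times B_2)\leq\eps^p$. Let $A$ be given by Theorem~\ref{th:primitive}, and set
\[
 R:=|\delta A-\bar v\wedge\delta v|+|\delta v|^2.
\]
Then
\begin{equation}\label{eq:RA}
 \|R\|_{L^p(\mu)}\lesssim\eps^2,\qquad [A]\leq2[v]+\|R\|_{L^p(\mu)}\lesssim\eps.
\end{equation}

\emph{Step 3: hole-filling.} We insert $A$ into \eqref{eq:conservation}. On $B_1\times B_1$ we have $v=u$. By \eqref{eq:sphere}, $|\bar u|\leq1$ and $|\delta u|\leq2$, the integrand there satisfies
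\begin{align*}
 |\delta u|^{p-2}\,\delta u\cdot(\delta A\,\bar u)
 &\geq|\delta u|^p-\tfrac14|\delta u|^{p+2}-|\delta u|^{p-1}\,|\delta A-\bar v\wedge\delta v|\\
 &\geq|\delta u|^p-|\delta u|^{p-1}R.
\end{align*}
On $Y$ it is at least $-|\delta u|^{p-1}|\delta A|$, and elsewhere it vanishes. Its integral is zero, so H\"older's inequality, \eqref{eq:RA} and Step 1 give
\[
 \nu(B_1\times B_1)\leq\eps^{p-1}\|R\|_{L^p(\mu)}+\nu(Y)^{1/p'}[A]\lesssim\eps^{p+1}+\eps H^{1/p'}.
\]
Also $\nu(Y)\lesssim H\leq\eps H^{1/p'}$. Therefore, for some $C=C(n,s)\geq1$,
\[
 \eps^p\leq\nu(B_1\times B_1)+\nu(Y)\leq C\eps^{p+1}+C\eps H^{1/p'}.
\]
If $\eps\leq\eps_0:=\frac1{2C}$, we absorb the first term on the right and obtain $\eps^p\leq(2C)^{p'}H$. Since $\nu(B_1\times\Omega)=\eps^p-H$, the lemma holds with $\tau:=1-(2C)^{-p'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Define $\alpha\in(0,1)$ by $3^{-\alpha p}=\tau$. Given $x_0\in\Omega$, choose $\rho>0$ with $B_{2\rho}(x_0)\subset\Omega$ and $\nu(B_{2\rho}(x_0)\times\Omega)\leq\eps_0^p$. This is possible by absolute continuity of the integral. Let $B=B_r(z)$ with $z\in B_\rho(x_0)$ and $0<r\leq\rho$. Lemma~\ref{la:routine}(i), and Lemma~\ref{la:decay} iterated on the balls $B_{3^{-j}\rho}(z)$, yield
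\[
 \frac1{|B|}\int_B|u-(u)_B|^p\lesssim\nu(B\times\Omega)\lesssim(r/\rho)^{\alpha p}.
\]
Campanato's criterion \cite{C63} states that a function satisfying such a bound for all these balls agrees a.e.\ in $B_{\rho/2}(x_0)$ with a $C^{0,\alpha}$ function.
\end{proof}

\section{The compensation estimate: Proof of Theorem~\ref{th:primitive}}\label{s:primitive}

Let $c$ be the value of $v$ outside $B_2$. Set $v_0:=c$, and for $k\geq1$
\[
 v_k:=\phi_k*v,\qquad f_k:=v_k-v_{k-1}.
\]
Then $|v_k|\leq1$ and $v_k\to v$ a.e. Each $f_k$ is smooth and vanishes outside $B_{5/2}$.

\emph{Step 1: the increments.} We claim that
\begin{equation}\label{eq:sup}
 \|f_k\|_\infty+2^{-k}\|\nabla f_k\|_\infty\lesssim[v]
\end{equation}
and
\begin{equation}\label{eq:sum}
 \sum_{k\geq1}2^{kn}\|f_k\|_{L^p(\R^n)}^p\lesssim[v]^p.
\end{equation}
Fix $x\in B_3$ and let $D:=B_{2^{4-k}}(x)$. Both $f_k(x)$ and $2^{-k}\nabla f_k(x)$ have the form $\int_DK(z)v(z)\,dz$ with $\int_DK=0$ and $|K|\lesssim2^{kn}$. (For $k=1$, write $c$ as the mean of $v$ over $B_3\setminus B_2\subset D$.) By Jensen's inequality, for every $a\in\R^N$,
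\begin{equation}\label{eq:jensen}
 \big(|f_k(x)|+2^{-k}|\nabla f_k(x)|\big)^p\lesssim2^{kn}\int_D|v(z)-a|^p\,dz.
\end{equation}
The choice $a=(v)_D$ and Lemma~\ref{la:routine}(i) give \eqref{eq:sup}. The choice $a=v(x)$ gives
\begin{align*}
 \sum_{k\geq1}2^{kn}|f_k(x)|^p
 &\lesssim\int_{\R^n}|v(z)-v(x)|^p\sum_{k:\ 2^k|x-z|<16}2^{2kn}\,dz\\
 &\lesssim\int_{\R^n}\frac{|v(z)-v(x)|^p}{|x-z|^{2n}}\,dz.
\end{align*}
Integrating over $x\in B_3$ proves \eqref{eq:sum}.

\emph{Step 2: two telescoping sums.} Define
\[
 A:=\sum_{k\geq1}v_{k-1}\wedge v_k=\sum_{k\geq1}v_{k-1}\wedge f_k.
\]
By \eqref{eq:sum}, $\|f_k\|_{L^p}\lesssim2^{-ks}[v]$. So the series converges absolutely in $L^p$ and a.e., and $A$ vanishes outside $B_{5/2}$. From \eqref{eq:product} and the antisymmetry of $\wedge$ we get
\[
 \delta(v_{k-1}\wedge v_k)-\big(\bar v_k\wedge\delta v_k-\bar v_{k-1}\wedge\delta v_{k-1}\big)=(\delta v_{k-1}+\delta v_k)\wedge\bar f_k.
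\]
Moreover,
\[
 |\delta v_k|^2-|\delta v_{k-1}|^2=(\delta v_{k-1}+\delta v_k)\cdot\delta f_k.
\]
Sum both identities over $k$. Since $\delta v_0=0$ and $v_k\to v$ a.e., we obtain for a.e.\ $(x,y)$
\[
 |\delta A-\bar v\wedge\delta v|+|\delta v|^2\lesssim\sum_{k\geq1}\big(|\delta v_{k-1}|+|\delta v_k|\big)\big(|f_k(x)|+|f_k(y)|\big).
\]
By \eqref{eq:sup},
\[
 |\delta v_k|\leq\sum_{j=1}^k|\delta f_j|\lesssim[v]\sum_{j=1}^k\min\{1,2^j|x-y|\}\lesssim[v]\log\big(1+2^k|x-y|\big).
\]
Consequently,
\begin{equation}\label{eq:pointwise}
 |\delta A-\bar v\wedge\delta v|+|\delta v|^2\lesssim[v]\,\big(Q(x,y)+Q(y,x)\big),
\end{equation}
where
\[
 Q(x,y):=\sum_{k\geq1}\log\big(1+2^k|x-y|\big)\,|f_k(x)|.
\]

\emph{Step 3: integration.} Let $\kappa(t):=t^{-s}\log(1+t)$. Since $\kappa(t)\lesssim\min\{t^{1-s},t^{-s/2}\}$, we have
\[
 \sup_{h>0}\sum_{k\geq1}\kappa(2^kh)\lesssim1,\qquad\int_0^\infty\kappa(t)\,\frac{dt}t\lesssim1.
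\]
With $h=|x-y|$, the first bound, H\"older's inequality and $sp=n$ give
\[
 \frac{Q(x,y)^p}{h^n}=\Big(\sum_{k\geq1}\kappa(2^kh)\,2^{ks}|f_k(x)|\Big)^p\lesssim\sum_{k\geq1}\kappa(2^kh)\,2^{kn}|f_k(x)|^p.
\]
Integrate against $|x-y|^{-n}\,dy\,dx$, using polar coordinates around $x$. By the second bound and \eqref{eq:sum},
\[
 \|Q\|_{L^p(\mu)}^p\lesssim\sum_{k\geq1}2^{kn}\|f_k\|_{L^p(\R^n)}^p\lesssim[v]^p.
\]
Together with \eqref{eq:pointwise} and the symmetry of $\mu$, this proves Theorem~\ref{th:primitive}.\qed

\appendix

\section{Three facts about the Slobodeckij seminorm}

\begin{lemma}\label{la:routine}
\begin{enumerate}
\item[(i)] For every ball $B$ and $f\in L^p(B)$,
\[
 \frac1{|B|}\int_B|f-(f)_B|^p\lesssim\iint_{B\times B}|\delta f|^p\,d\mu.
\]
\item[(ii)] Let $U$ be open, $\eta\in C_c^\infty(U)$ and $f\in L^p_{loc}(U)$. Extend $\eta f$ by zero. Then
\[
 [\eta f]^p\leq C(n,s,\eta)\left(\iint_{U\times U}|\delta f|^p\,d\mu+\int_{\supp\eta}|f|^p\right).
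\]
\item[(iii)] If $f\in L^p(\R^n)$ and $[f]<\infty$, then $[\phi_k*f-f]\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Jensen's inequality the left side is at most $|B|^{-2}\int_B\int_B|\delta f|^p\,dx\,dy$, and $|B|^{-2}\lesssim|x-y|^{-2n}$ for $x,y\in B$.

(ii) By symmetry it suffices to integrate over pairs with $x\in\supp\eta$. For these, $\delta(\eta f)=\eta(y)\,\delta f+f(x)\,\delta\eta$, where the first term is read as zero if $y\notin U$. Since $p>n$,
\[
 \int_{\R^n}\frac{|\eta(x)-\eta(y)|^p}{|x-y|^{2n}}\,dy\leq C(n,s,\eta)\int_{\R^n}\frac{\min\{1,|h|^p\}}{|h|^{2n}}\,dh<\infty
\]
uniformly in $x$, and the claim follows.

(iii) The number $[f]$ is the $L^p(\R^{2n})$ norm of $g(x,h):=|h|^{-2s}(f(x+h)-f(x))$. Mollifying $f$ mollifies $g$ in the variable $x$, and these mollifications converge to $g$ in $L^p(\R^{2n})$.
\end{proof}

\section{The Euler--Lagrange equation: Proof of Proposition~\ref{pr:EL}}

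Let $\psi\in C_c^\infty(\Omega,\R^N)$ and $u_t:=(u+t\psi)/|u+t\psi|$. For small $t_0$, the map $(t,a,b)\mapsto(a+tb)/|a+tb|$ is smooth near the compact set $\{|t|\leq t_0,\ |a|=1,\ |b|\leq\|\psi\|_\infty\}$. So this map and its $t$-derivative are Lipschitz on that set, and for $|t|\leq t_0$
\[
 |\delta u_t|+|\partial_t\delta u_t|\leq C_\psi\big(|\delta u|+|\delta\psi|\big)\in L^p(\Omega\times\Omega,\mu).
\]
We may therefore differentiate under the integral in \eqref{eq:critical}. With $P:=I-u\otimes u$, this gives
\begin{equation}\label{eq:projected}
 \iint_{\Omega\times\Omega}|\delta u|^{p-2}\,\delta u\cdot\delta(P\psi)\,d\mu=0.
\end{equation}

Now let $\psi:=\varphi\,\omega u$, extended by zero. It is bounded, has compact support in $\Omega$, and $[\psi]<\infty$ by Lemma~\ref{la:routine}(ii). For large $k$, \eqref{eq:projected} applies to $\phi_k*\psi$. The functions $\zeta_k:=\phi_k*\psi-\psi$ are uniformly bounded and tend to zero a.e., and $[\zeta_k]\to0$ by Lemma~\ref{la:routine}(iii). Since
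\[
 |\delta(P\zeta_k)|\leq|\delta\zeta_k|+2|\zeta_k(y)|\,|\delta u|,
\]
dominated convergence shows that $\delta(P\zeta_k)\to0$ in $L^p(\Omega\times\Omega,\mu)$. Hence \eqref{eq:projected} holds for $\psi$. Finally $P\psi=\psi$, because $u\cdot\omega u=0$. This is \eqref{eq:EL}.\qed

\begin{thebibliography}{99}

\bibitem{B81} J.-M. Bony, \emph{Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires}, Ann. Sci. \'Ecole Norm. Sup. (4) 14 (1981), 209--246.

\bibitem{BB03} J. Bourgain and H. Brezis, \emph{On the equation $\operatorname{div}Y=f$ and application to control of phases}, J. Amer. Math. Soc. 16 (2003), 393--426.

\bibitem{C63} S. Campanato, \emph{Propriet\`a di h\"olderianit\`a di alcune classi di funzioni}, Ann. Scuola Norm. Sup. Pisa (3) 17 (1963), 175--188.

\bibitem{CWY} S.-Y. A. Chang, L. Wang and P. C. Yang, \emph{Regularity of harmonic maps}, Comm. Pure Appl. Math. 52 (1999), 1099--1111.

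\bibitem{CLMS} R. Coifman, P.-L. Lions, Y. Meyer and S. Semmes, \emph{Compensated compactness and Hardy spaces}, J. Math. Pures Appl. 72 (1993), 247--286.

\bibitem{DR11} F. Da Lio and T. Rivi\`ere, \emph{Three-term commutator estimates and the regularity of $\frac12$-harmonic maps into spheres}, Anal. PDE 4 (2011), 149--190.

\bibitem{DF} G. Di Fratta, \emph{A classical elliptic regularity approach to almost harmonic maps and related systems}, arXiv:2606.22468 (2026).

\bibitem{H90} F. H\'elein, \emph{R\'egularit\'e des applications faiblement harmoniques entre une surface et une sph\`ere}, C. R. Acad. Sci. Paris S\'er. I Math. 311 (1990), 519--524.

\bibitem{KNS} K. Kim, S. Nowak and Y. Sire, \emph{Fine regularity of fractional harmonic maps and applications}, arXiv:2602.15715 (2026).

\bibitem{MS18} K. Mazowiecka and A. Schikorra, \emph{Fractional div-curl quantities and applications to nonlocal geometric equations}, J. Funct. Anal. 275 (2018), 1--44.

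\bibitem{MS23} K. Mazowiecka and A. Schikorra, \emph{Minimal $W^{s,n/s}$-harmonic maps in homotopy classes}, J. Lond. Math. Soc. (2) 108 (2023), 742--836.

\bibitem{M10} P. Mironescu, \emph{Decomposition of $\Sph^1$-valued maps in Sobolev spaces}, C. R. Math. Acad. Sci. Paris 348 (2010), 743--746.

\bibitem{MM15} P. Mironescu and I. Molnar, \emph{Phases of unimodular complex valued maps: optimal estimates, the factorization method, and the sum-intersection property of Sobolev spaces}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 32 (2015), 965--1013.

\bibitem{S15} A. Schikorra, \emph{Integro-differential harmonic maps into spheres}, Comm. Partial Differential Equations 40 (2015), 506--539; arXiv:1401.6854.

\bibitem{Sh88} J. Shatah, \emph{Weak solutions and development of singularities of the $SU(2)$ $\sigma$-model}, Comm. Pure Appl. Math. 41 (1988), 459--469.

\bibitem{St94} P. Strzelecki, \emph{Regularity of $p$-harmonic maps from the $p$-dimensional ball into a sphere}, Manuscripta Math. 82 (1994), 407--415.

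\bibitem{W71} K.-O. Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta Math. 5 (1971), 299--308.

\end{thebibliography}

\end{document}
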